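\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\En}{\mathcal E}
\newcommand{\Nor}{\mathcal N}
\newcommand{\bPsi}{\mathbf\Psi}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\title{\normalsize\textbf{SHORT PROOFS OF THE PARTICLE PICTURE THEOREMS FOR
FRACTIONAL BROWNIAN MOTION AND RELATED PROCESSES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
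Bojdecki and Talarczyk obtained fractional Brownian motion, its odd part, and
the sub-fractional and negative sub-fractional Brownian motions, for all Hurst
parameters, as fluctuation limits of systems of stable particles. We give short
proofs of their limit theorems. The two theorems on the empirical process follow
from one inequality, which shows that the positions of the particles within
their initial cells do not matter. In the theorem on the branching system,
Minkowski's inequality replaces the spatial third moment formula by a bound on
the size of one family. The hypotheses become weaker as well: two moments of the
initial occupation numbers suffice instead of three, and the exponent $7$ in the
high density condition is lowered to any number greater than $3$.
\end{abstract}

\section{Introduction}

This note concerns the way in which three families of centered Gaussian
processes on $[0,\infty)$ arise from particle systems. Their covariances are
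\begin{align}
E\xi^H_s\xi^H_t&=\tfrac12\bigl(s^{2H}+t^{2H}-|t-s|^{2H}\bigr),\label{fbm}\\
E\zeta^H_s\zeta^H_t&=(1-H)\bigl(s^{2H}+t^{2H}-\tfrac12(s+t)^{2H}
 -\tfrac12|t-s|^{2H}\bigr),\label{sub}\\
E\eta^H_s\eta^H_t&=(s+t)^{2H}-|t-s|^{2H}.\label{odd}
\end{align}
For $0<H<1$ these are fractional Brownian motion, sub-fractional Brownian motion
\cite{BGT04} and the odd part of fractional Brownian motion \cite{DvZ}. For
$1<H<2$, formula \eqref{sub} defines negative sub-fractional Brownian motion
\cite{BGT07}.

The main result of Bojdecki and Talarczyk \cite{BT} is that all of them appear
when the fluctuations of suitable systems of $\alpha$-stable particles on the
line are tested against
\begin{align}
\psi_t&=\ind_{[0,t]},\label{p1}\\
\psi_t&=\ind_{[0,t]}-\ind_{[-t,0]},\label{p2}\\
\psi_t&=\ind_{[-t,t]},\label{p3}
\end{align}
respectively. They use three classes of models, with one theorem for each: a
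high density limit (Theorem 2.1 there), a large scale limit (Theorem 2.9), and
an occupation time limit with branching (Theorem 2.15, accompanied by
Propositions 2.11 and 2.14 for the non-branching case). We prove all these
statements, and no result of \cite{BT} is used. We keep the classical frame of
that paper, namely the central limit theorem for independent summands, the
exponential formula for Poisson measures and Plancherel's identity. The
simplification lies in the estimates that go into this frame.

In the first two models the line is divided into cells, and the particles may be
placed inside each cell in an arbitrary way. In \cite{BT} these positions are
carried through the calculations. For the first theorem the covariance is
expanded into three families of integrals with random offsets, which have to be
dominated. For the second theorem it is calculated anew, as a main term and two
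remainders; these are estimated differently for smooth functions and for
indicators, and a moment of order greater than $2/(1-\alpha)$ is then bounded.
We remove the positions at the outset. Moving the particles within their cells
changes the standard deviation of a linear statistic by at most a constant times
the total variation of the test function. Hence they may be put on a shifted
lattice, and the average of the variance over the shift is \emph{exactly} the
required integral. This is Lemma \ref{cell}. It is uniform in time, and the
second model is the first one observed at time $T^{-\alpha}$, so each theorem
follows in a few lines.

In the third model, \cite{BT} relies on formulas from the literature for the
second and third moments of the spatial branching process. We use the fact that
the contribution of one ancestor, as a function of its starting point, is a
convolution of the test function with a random measure. Its $L^p$ norm is
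therefore controlled by the total mass of that measure, which does not involve
the motion at all. The variance is calculated one frequency at a time, with and
without branching simultaneously.

Let us indicate the closest other work and the origin of the tools. Hambly and
Jones \cite{HJ} started stable particles from a uniformly shifted lattice and
studied the numbers of particles in intervals; averaging over the shift is taken
from that model. Mastrilli \cite{M}, extending a Fourier method of Yakir
\cite{Y}, proved large scale central limit theorems for much more general
displacements. He treats Schwartz test functions and the exact or uniformly
shifted lattice, by means of Poisson summation and cumulants of all orders.
Neither is needed here. Lemma \ref{cell} is an $L^2$ variant of the classical
bound for the error of a Riemann sum by the total variation (compare Koksma's
inequality \cite{KN}). For Poisson systems, Jaramillo and Murillo-Salas
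\cite{JM} obtained a quantitative form of the Lyapunov criterion by Stein's
method; their applications do not include branching. Counting pairs of particles
by their last common ancestor is a standard device, and so is Kac's moment
formula. The approximation step in the non-branching case is in the spirit of
Kipnis and Varadhan \cite{KV}, whose theorem we do not use.

We use the following notation.\\
$\lambda$: Lebesgue measure, and $\|\cdot\|_p$: the norm of $L^p(\lambda)$;\\
$\Ss$, $\Ss'$: the real Schwartz space on $\R$ and its dual;\\
$\bPsi$: the bounded, piecewise continuous, compactly supported functions;\\
$\la\mu,\varphi\ra=\int\varphi\,d\mu$,
$\hat\mu(k)=\int e^{ikx}\mu(dx)$, and likewise for functions;\\
$\vartheta$: the L\'evy process with $Ee^{ik\vartheta_t}=e^{-t|k|^\alpha}$,
$0<\alpha\le2$;\\
$\T_t\varphi(x)=E\varphi(x+\vartheta_t)$: its semigroup;\\
$\Rightarrow$: convergence in law as $T\to\infty$ (always $T\ge1$);\\
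$\En_H(\varphi,\psi)=\frac1\pi\int_\R\hat\varphi(k)\overline{\hat\psi(k)}
|k|^{1-2H}dk$, and $\En_H(\varphi)=\En_H(\varphi,\varphi)$.\\
The letter $C$ stands for constants which do not depend on $T$.

The models and the statements are given in Section 2, and the proofs in
Section 3.

\section{Results}

\subsection{The high density limit}

The initial configurations are those of \cite{BGT10,BT}. Let $\theta$ be a
random variable with values in $\{0,1,2,\dots\}$. For each $j\in\Z$ take a copy
$\theta_j$ of $\theta$ and random points
$\rho_{j,1},\dots,\rho_{j,\theta_j}\in[j,j+1)$. The data belonging to different
$j$ are independent. Nothing else is assumed; in particular, the points may
depend on each other and on $\theta_j$, and their law may vary with $j$. The
particles start from the points
\[
\rho_{j,n}/T\in I_j:=[j/T,(j+1)/T)
\]
and move according to independent copies $\vartheta^{j,n}$ of $\vartheta$, which
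are independent of the initial configuration. Put
\[
N^T_t=\sum_{j\in\Z}\sum_{n\le\theta_j}\delta_{\rho_{j,n}/T+\vartheta^{j,n}_t},
\qquad X_T(t)=\frac{N^T_t-EN^T_t}{\sqrt T}.
\]

\begin{thm}\label{density}
Let $E\theta^2<\infty$. The finite dimensional distributions of the
$\Ss'$-valued process $X_T$ converge to those of a centered Gaussian process $X$
for which $E\la X(s),\varphi\ra\la X(t),\psi\ra$ equals
\begin{equation}\label{cov}
R_{s,t}(\varphi,\psi)=E\theta\,\la\varphi,\T_{|t-s|}\psi\ra
 +(\Var\theta-E\theta)\,\la\T_s\varphi,\T_t\psi\ra .
\end{equation}
Joint convergence of the variables $\la X_T(t),\varphi\ra$ to centered Gaussian
variables with covariance \eqref{cov} holds for all $\varphi\in\Ss\cup\bPsi$.
\end{thm}

\begin{rem}
(a) Under the assumption $E\theta^3<\infty$ this is Theorem 2.1 of \cite{BT},
together with its Proposition 2.3. Two moments are needed for \eqref{cov} to
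make sense.\\
(b) If $\Var\theta=E\theta$, then $X$ is the density process of Martin-L\"of
\cite{ML}.
\end{rem}

\subsection{The large scale limit; small Hurst parameters}

Now let $\theta$ be non-random, and observe the system $N^1$ at time $1$ on a
large spatial scale:
\[
\la Z_T,\varphi\ra=
\frac{\la N^1_1,\varphi(\cdot/T)\ra-E\la N^1_1,\varphi(\cdot/T)\ra}
{\sqrt{T^{1-\alpha}}}.
\]
By a step function we mean a linear combination of indicators of bounded
intervals.

\begin{thm}\label{small}
Let $\theta$ be constant, $\alpha<1$ and $H=\frac{1-\alpha}2$. If $\varphi$ is a
Schwartz function or a step function, then
\[
\la Z_T,\varphi\ra\Rightarrow\Nor\bigl(0,\theta\,\En_H(\varphi)\bigr).
\]
Moreover, $Z_T$ converges in law in $\Ss'$ to the centered Gaussian variable
with covariance $\theta\,\En_H(\varphi,\psi)$.
\end{thm}

Together with Corollary \ref{picture}(a) below, this is Theorem 2.9 of
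\cite{BT}.

\subsection{Occupation time limits; large Hurst parameters}

In this subsection $N^T$ is the empirical process of a system of independent
$\alpha$-stable particles started from a Poisson measure with intensity
$D_T\lambda$. At rate $V_T\ge0$ each particle is replaced, at its current
position, by $0$ or $2$ particles with equal probabilities. For a norming $F_T$
put
\[
Y_T=\frac1{F_T}\int_0^T(N^T_s-EN^T_s)\,ds .
\]
(In \cite{BT}, $Y_T$ and $D_T$ are denoted by $Y_T(1)$ and $H_T$.)

\begin{prop}\label{free}
Let $V_T=0$, $D_T=1$, $F_T=\sqrt T$ and $H=\frac{1+\alpha}2$. If $\psi$ is
bounded and integrable and $\En_H(\psi)<\infty$, then
$\la Y_T,\psi\ra\Rightarrow\Nor(0,\En_H(\psi))$.
\end{prop}

\begin{thm}\label{branch}
Let $V_T\to\infty$, $F_T=\sqrt{TV_TD_T}$ and $H=\frac12+\alpha$, and suppose that
\begin{equation}\label{hd}
T^{3+\delta}V_T/D_T\to0\quad\text{for some }\delta>0 .
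\end{equation}
If $\psi$ is bounded and integrable and $\En_H(\psi)<\infty$, then
$\la Y_T,\psi\ra\Rightarrow\Nor(0,\frac12\En_H(\psi))$.
\end{thm}

The particle picture of the processes \eqref{fbm}--\eqref{odd} is obtained by
specializing the test functions.

\begin{cor}\label{picture}
The following limits hold in the sense of finite dimensional distributions, up
to multiplicative constants.\\
(a) In Theorem \ref{small}, $(\la Z_T,\psi_t\ra)_{t\ge0}$ converges to $\xi^H$,
$\zeta^H$, $\eta^H$ for $\psi_t$ given by \eqref{p1}, \eqref{p2}, \eqref{p3},
respectively. Here $H=\frac{1-\alpha}2\in(0,\frac12)$.\\
(b) In Proposition \ref{free} with $\alpha<1$, the same is true of
$(\la Y_T,\psi_t\ra)_{t\ge0}$, with $H=\frac{1+\alpha}2\in(\frac12,1)$. For
$\alpha>1$ and $\psi_t$ given by \eqref{p2}, the limit is $\zeta^H$ with
$H=\frac{1+\alpha}2\in(1,\frac32]$.\\
(c) In Theorem \ref{branch} with $\frac12<\alpha<\frac32$ and $\psi_t$ given by
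\eqref{p2}, $(\la Y_T,\psi_t\ra)_{t\ge0}$ converges to $\zeta^H$ with
$H=\frac12+\alpha\in(1,2)$.
\end{cor}

\begin{rem}
(a) Theorem 2.15 of \cite{BT} is part (c) with $\delta=4$ in \eqref{hd}. We do
not claim that \eqref{hd} is optimal.\\
(b) Proposition \ref{free} and part (b) contain Propositions 2.11 and 2.14 and
Corollary 2.12 of \cite{BT}; note that $\En_H$ is finite on $\bPsi$ for
$\frac12<H<1$. For Proposition 2.11, the reader of \cite{BT} is referred to the
argument of \cite{BGT06}.\\
(c) For $H=\frac12$ all three processes are multiples of Brownian motion. They
come from Theorem \ref{density} with $\Var\theta=E\theta$, where $X(1)$ is a
white noise.
\end{rem}

\section{Proofs}

We use two general limit theorems.

\emph{Lindeberg's theorem.} For each $T$ let $(U_{T,j})_{j\in\Z}$ be independent
and centered. If $\sum_jEU_{T,j}^2\to\sigma^2<\infty$ and
$\sum_jE(U_{T,j}^2;|U_{T,j}|>\varepsilon)\to0$ for all $\varepsilon>0$, then
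$\sum_jU_{T,j}\Rightarrow\Nor(0,\sigma^2)$. (The usual version for finite rows
applies after discarding tails of vanishing variance.)

\emph{L\'evy's continuity theorem in $\Ss'$} (Fernique, Meyer; see
\cite{Me,BDW}). If the characteristic functionals of $(\Ss')^m$-valued random
variables converge pointwise on $\Ss^m$ to a continuous functional, then the
variables converge in law to a variable with that characteristic functional.

Our limiting variances are continuous quadratic forms on $\Ss^m$, so it is
always enough to prove convergence of real linear statistics.

\subsection{Proof of Theorem \ref{density}}

Fix $t_1,\dots,t_m\ge0$ and $\varphi_1,\dots,\varphi_m\in\Ss\cup\bPsi$. Put
\[
f(x)=\sum_i\varphi_i(x+\vartheta_{t_i}),\qquad
Q=\sum_{i,l}R_{t_i,t_l}(\varphi_i,\varphi_l),
\]
and let $f_{j,n}$ be the copy of $f$ built from $\vartheta^{j,n}$. Then
\[
L:=\sum_i\la N^T_{t_i},\varphi_i\ra=\sum_jL_j,\qquad
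L_j=\sum_{n\le\theta_j}f_{j,n}(\rho_{j,n}/T),
\]
with independent $L_j$. We have to show that
$(L-EL)/\sqrt T\Rightarrow\Nor(0,Q)$.

With $b=\sum_i\sup|\varphi_i|$ and
$m_j=\sum_iE\sup_{I_j+\vartheta_{t_i}}|\varphi_i|$ we have%
\footnote{Such suprema are measurable: $\sup_{[y,y+h)}\varphi$ is the maximum of
$\varphi(y)$ and of $\sup_{(y,y+h)}\varphi$, and the latter is lower
semicontinuous in $y$.}
\begin{equation}\label{triv}
|L_j|\le b\,\theta_j,\qquad E\bigl(|L_j|\bigm|\theta_j\bigr)\le m_j\theta_j,
\qquad\sum_jm_j\le CT .
\end{equation}
The last bound uses only $|\varphi_i(x)|\le C/(1+x^2)$. In particular $N^T_t$
and $EN^T_t$ are tempered, and $\sum_jE|L_j|$ and $\sum_jEL_j^2$ are finite.

Write $\osc(\varphi,I)=\sup_I\varphi-\inf_I\varphi$ and
\[
w_T(\varphi)=\sup_{y\in\R}\Bigl(\sum_j\osc(\varphi,I_j+y)^2\Bigr)^{1/2}.
\]
This is at most the total variation of $\varphi$, so it is bounded in $T$ for
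Schwartz functions and for step functions. For any $\varphi\in\bPsi$ it is
$o(\sqrt T)$, because $\varphi$ is bounded and Riemann integrable.

\begin{lem}\label{cell}
For all $T$ and all $t_1,\dots,t_m$,
\[
\bigl|\sqrt{\Var L}-\sqrt{TQ}\,\bigr|\le\Delta
:=(E\theta^2)^{1/2}\sum_iw_T(\varphi_i).
\]
\end{lem}

\begin{proof}
For $u\in[0,1)$ move all the initial particles of each cell $I_j$ to the point
$(j+u)/T$, keeping their motions. Let $L^u=\sum_jL^u_j$ be the resulting
statistic. The contribution of a particle from $I_j$ changes by at most a copy,
independent of $\theta_j$, of
$\omega_j=\sum_i\osc(\varphi_i,I_j+\vartheta_{t_i})$. By independence of the
cells and the Cauchy--Schwarz inequality,
\[
\Var(L-L^u)\le\sum_jE(L_j-L^u_j)^2\le E\theta^2\;E\sum_j\omega_j^2\le\Delta^2 .
\]
Thus the function $u\mapsto\sqrt{\Var L^u}$ stays within $\Delta$ of the
constant $\sqrt{\Var L}$, and so does its norm in $L^2[0,1]$.

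It remains to calculate this norm. The sum of $\theta$ independent copies of
$f(x)$ has variance
\[
q(x)=E\theta\;E\bigl(f(x)^2\bigr)+(\Var\theta-E\theta)\bigl(Ef(x)\bigr)^2 .
\]
The substitution $y=x+\vartheta_s$ gives
$E\int\varphi(x+\vartheta_s)\psi(x+\vartheta_t)\,dx
=\la\varphi,\T_{|t-s|}\psi\ra$, so $\int q\,d\lambda=Q$. Therefore
\[
\int_0^1\Var L^u\,du=\sum_j\int_0^1q\Bigl(\frac{j+u}T\Bigr)du=TQ.\qedhere
\]
\end{proof}

Since $\Delta=o(\sqrt T)$, the lemma gives $T^{-1}\Var L\to Q$. The first two
bounds in \eqref{triv} hold for $\bar L_j=L_j-EL_j$ if $\theta_j$ is replaced by
$\theta_j+E\theta$. Applying one of them to each factor of $\bar L_j^2$, we get
\[
\frac1T\sum_jE\bigl(\bar L_j^2;\,|\bar L_j|>\varepsilon\sqrt T\bigr)
\le Cb\,E\bigl((\theta+E\theta)^2;\ b(\theta+E\theta)>\varepsilon\sqrt T\bigr)
\to0 .
\]
Lindeberg's theorem completes the proof.\qed

\subsection{Proof of Theorem \ref{small}}

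Put $s=T^{-\alpha}$. Since $\vartheta_1/T$ has the law of $\vartheta_s$, the
variable $\la Z_T,\varphi\ra$ has the law of $(L-EL)/\sqrt{Ts}$ with
$L=\la N^T_s,\varphi\ra$. Note that $Ts\to\infty$, and that $\varphi$ has finite
total variation. By Lemma \ref{cell},
\[
\sqrt{\Var\la Z_T,\varphi\ra}=\sqrt{Q/s}+O\bigl((Ts)^{-1/2}\bigr),\qquad
Q=\theta\bigl(\|\varphi\|_2^2-\|\T_s\varphi\|_2^2\bigr).
\]
By Plancherel's identity and monotone convergence,
\begin{equation}\label{energy}
\frac Qs=\frac\theta{2\pi}\int_\R|\hat\varphi(k)|^2\,
\frac{1-e^{-2s|k|^\alpha}}s\,dk\longrightarrow\theta\,\En_H(\varphi).
\end{equation}
The limit is finite, because $|\hat\varphi(k)|\le C/(1+|k|)$ and $\alpha<1$. The
independent summands $\bar L_j/\sqrt{Ts}$ are bounded by
$2\theta\sup|\varphi|/\sqrt{Ts}\to0$, so the Lindeberg sums vanish for large
$T$.\qed

\begin{rem}
By the same scaling,
$\Var\la X(1),\varphi(\cdot/T)\ra=TR_{s,s}(\varphi,\varphi)$. Hence
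\eqref{energy} also gives the second passage to the limit in Propositions 2.5(a)
and 2.6 of \cite{BT}.
\end{rem}

\subsection{Proof of Theorem \ref{branch}}

We omit the subscript in $D_T$, $V_T$, $F_T$. Until the end of the proof of
Lemma \ref{var} these parameters are arbitrary, and $V=0$ is allowed.

Let $M_s$ be the empirical measure at time $s$ of the descendants of one
particle started at $0$. Their number $n_s$ is a linear birth and death process
with both rates equal to $V/2$. Its law is classical \cite{Ke}: with
$\beta=Vs/2$, we have $P(n_s=n)=\beta^{n-1}(1+\beta)^{-n-1}$ for $n\ge1$. Hence
$En_s=1$ and, for integers $p\ge1$,
\begin{equation}\label{size}
En_s^p\le E\bigl[n_s(n_s+1)\cdots(n_s+p-1)\bigr]=p!\,(1+Vs/2)^{p-1}.
\end{equation}

An ancestor at $x$ contributes to $\int_0^T\la N^T_s,\psi\ra ds$ a copy of
\[
A(x)=\int_\R\psi(x+y)\,\mu(dy),\qquad\text{where }\mu=\int_0^TM_s\,ds .
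\]
Minkowski's inequality gives $\|A\|_p\le\|\psi\|_p\,\mu(\R)$, and
$\mu(\R)=\int_0^Tn_s\,ds$. By Jensen's inequality and \eqref{size},
\begin{equation}\label{mink}
E\|A\|_p^p\le p!\,\|\psi\|_p^p\;T^p\,(1+VT/2)^{p-1}.
\end{equation}

The ancestors, marked with their families, form a Poisson process. Campbell's
formulas \cite{Ki} for sums over such a process read
\[
Ee^{iz\la Y_T,\psi\ra}
=\exp\Bigl\{D\,E\!\int_\R\Bigl(e^{izA/F}-1-\frac{izA}F\Bigr)d\lambda\Bigr\},
\qquad\Var\la Y_T,\psi\ra=\frac{D}{F^2}E\|A\|_2^2 .
\]
For $p>2$ and $\varepsilon>0$ we have
$|e^{iy}-1-iy+y^2/2|\le\min(|y|^3,y^2)\le\varepsilon y^2+\varepsilon^{2-p}|y|^p$.
So $\la Y_T,\psi\ra\Rightarrow\Nor(0,\sigma^2)$ provided that
\begin{equation}\label{lyap}
\Var\la Y_T,\psi\ra\to\sigma^2\quad\text{and}\quad
DF^{-p}E\|A\|_p^p\to0\ \text{ for some }p>2 .
\end{equation}

\begin{lem}\label{var}
There are functions $g_T,h_T\colon\R\setminus\{0\}\to[0,1]$, not depending on
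$V$ and increasing pointwise to $1$ as $T\to\infty$, such that
\[
\Var\la Y_T,\psi\ra=\frac{DT}{\pi F^2}\int_\R|\hat\psi(k)|^2
\Bigl(\frac{g_T(k)}{|k|^\alpha}+\frac V2\,\frac{h_T(k)}{|k|^{2\alpha}}\Bigr)dk .
\]
\end{lem}

\begin{proof}
By Plancherel's identity,
$E\|A\|_2^2=\frac1{2\pi}\int|\hat\psi|^2E|\hat\mu|^2d\lambda$. Fix $k\ne0$ and
put $a=|k|^\alpha$, $W_s=\hat M_s(k)$. The motion is independent of the
genealogy and $En_r=1$, so $EW_r=e^{-ar}$. By the branching property,
$EW_t\overline{W_s}=e^{-a(t-s)}E|W_s|^2$ for $s\le t$.

Now $|W_s|^2$ is a sum over ordered pairs of particles. The diagonal has mean
$En_s=1$. Any other pair separated at a unique splitting, at some time $s-r$.
The pairs that separated at a given splitting contribute
$2\operatorname{Re}(W_r'\overline{W_r''})$, where $W',W''$ are independent
copies of $W$; this has mean $2e^{-2ar}$. Splittings occur at mean rate $V/2$.
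Hence
\[
E|W_s|^2=1+V\int_0^se^{-2ar}dr=1+\frac V{2a}(1-e^{-2as}),
\]
and
\[
E|\hat\mu(k)|^2=2\int_0^T\!\!\int_s^TEW_t\overline{W_s}\,dt\,ds
=\frac2a\int_0^T\bigl(1-e^{-a(T-s)}\bigr)E|W_s|^2\,ds .
\]
This is the assertion, with $g_T(k)=\int_0^1(1-e^{-aT(1-v)})\,dv$ and
$h_T(k)=\int_0^1(1-e^{-aT(1-v)})(1-e^{-2aTv})\,dv$.
\end{proof}

Assume now the hypotheses of the theorem. We have
$\int|\hat\psi|^2|k|^{-\alpha}dk<\infty$, since
$|k|^{-\alpha}\le1+|k|^{-2\alpha}$. As $DT/F^2=1/V\to0$, Lemma \ref{var} gives
$\Var\la Y_T,\psi\ra\to\frac12\En_H(\psi)$. By \eqref{mink}, for large $T$,
\[
DF^{-p}E\|A\|_p^p\le C\,\frac{D\,T^p(VT)^{p-1}}{(TVD)^{p/2}}
=C\,T^2\Bigl(\frac{T^3V}D\Bigr)^{p/2-1}.
\]
By \eqref{hd} this tends to $0$ for any integer $p\ge2+4/\delta$. (Under the
hypothesis of \cite{BT} one can take $p=3$.) Thus \eqref{lyap} holds.\qed

\subsection{Proof of Proposition \ref{free}}

By Lemma \ref{var} with $V=0$, $\Var\la Y_T,\psi\ra$ increases to $\En_H(\psi)$.
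In particular, for any bounded integrable $\varphi$ and all $T$,
\[
\bigl|Ee^{iz\la Y_T,\psi\ra}-Ee^{iz\la Y_T,\varphi\ra}\bigr|
\le|z|\,\En_H(\psi-\varphi)^{1/2}.
\]
Since $C_c^\infty(\R\setminus\{0\})$ is dense in $L^2(|k|^{-\alpha}dk)$, we may
therefore assume that $\psi\in\Ss$ and that $\hat\psi$ vanishes near $0$ (take
real parts of the approximating functions). Then $G_t=\int_0^t\T_r\psi\,dr$
satisfies $|G_t|\le\frac1{2\pi}\int|\hat\psi(k)||k|^{-\alpha}dk<\infty$ for all
$t$.

As in \cite{BT}, we check \eqref{lyap} with $p=4$. Here
$A(x)=\int_0^T\psi(x+\vartheta_r)\,dr$. Order the four times in $A(x)^4$ as
$r<s<t<r'$, use the Markov property and the symmetry of $\T$, and integrate over
$r$ and $r'$. This gives
\[
E\|A\|_4^4=24\int_0^T\!\!\int_s^T\la\psi G_s,\T_{t-s}(\psi G_{T-t})\ra\,dt\,ds
\le CT\int_0^T\la|\psi|,\T_r|\psi|\ra\,dr .
\]
By Plancherel's identity the last integrand is bounded and tends to $0$ as
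$r\to\infty$. Hence $E\|A\|_4^4=o(T^2)=o(F^4)$.\qed

\subsection{Proof of Corollary \ref{picture}}

The preceding results apply to linear combinations of the $\psi_t$ as soon as
$\En_H(\psi_t)<\infty$. So it suffices to check that $\En_H(\psi_s,\psi_t)$ is a
finite positive multiple of the appropriate covariance. This is a familiar
calculation (see also \cite{BT}). Put $c(x)=1-\cos x$. For \eqref{p1},
\eqref{p2}, \eqref{p3}, the expression
$k^2\operatorname{Re}\bigl(\hat\psi_s(k)\overline{\hat\psi_t(k)}\bigr)$ equals,
respectively,
\begin{gather*}
c(sk)+c(tk)-c((t-s)k),\\
4c(sk)+4c(tk)-2c((t+s)k)-2c((t-s)k),\\
2c((t+s)k)-2c((t-s)k).
\end{gather*}
For $0<H<1$, scaling gives $\int c(tk)|k|^{-1-2H}dk=\gamma_H|t|^{2H}$ with
$0<\gamma_H<\infty$, and we obtain \eqref{fbm}--\eqref{odd}. The second
expression does not change when $c(x)$ is replaced by $c(x)-x^2/2$. This
function is non-positive, of order $x^4$ at $0$ and of order $x^2$ at infinity.
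For $1<H<2$ it therefore satisfies the same scaling identity with a finite
negative constant, in agreement with the factor $1-H$ in \eqref{sub}.\qed

\end{document}
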